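# Combustion wavefronts at all Lewis numbers: a non-perturbative Melnikov analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed $c$ of the wavefront in a one-dimensional adiabatic Arrhenius model is compared with its value $c_0$ at infinite Lewis number. For every exothermicity $\beta>0$ and every finite Lewis number $\mathrm{Le}>0$, we prove that $c^{-2}-c_0^{-2}$ lies between $\beta e^\beta/(2\mathrm{Le})$ and $(\beta+3)e^\beta/(2\mathrm{Le})$. Explicit bounds for $c_0$ are also obtained. The proof uses an exact version of Melnikov's formula, which needs no small parameter. For large $\beta$ it determines $c$ with relative error $O(\beta^{-2})$, uniformly over all Lewis numbers. For Zeldovich–Frank-Kamenetskii kinetics, we also establish the existence and speed of the strongly decaying wavefront when $\mathrm{Le}$ is comparable to $\beta$, a case recently left open.

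## 1. Introduction

This article concerns the speed $c$ at which a combustion wavefront crosses a one-dimensional premixed fuel. Without heat loss, two parameters govern the problem: the exothermicity $\beta$, and the Lewis number $\mathrm{Le}$, which is the ratio of the diffusivities of heat and fuel. Two large $\beta$ limits are classical. For gases, $\mathrm{Le}$ is fixed and $c^2\sim2\mathrm{Le}\,e^{-\beta}/\beta$. This law goes back to Zeldovich and Frank-Kamenetskii [12]. Bush and Fendell [4] found the next term formally, and the leading term was proved for ignition temperature kinetics in [2]. For solids, $\mathrm{Le}=\infty$ and $c^2\sim e^{-\beta}$; see [3, 8] for rigorous work on this case. The first law does not reduce to the second as $\mathrm{Le}\to\infty$.

Dense fluids lie between these limits. Balasuriya, Gottwald, Hornibrook and Lafortune [1] used a slow manifold and Melnikov's method to express the $O(1/\mathrm{Le})$ correction to the solid wavespeed $c_0$ as a quotient of integrals. Numerical fits then led them to propose, for large $\mathrm{Le}$ and all $\beta$,
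$$c\approx c_0\left(1-0.267\,\frac{\beta}{\mathrm{Le}}\right),\qquad c_0\approx0.927\,e^{-0.486\beta}.\tag{1.1}$$
Ghazaryan and Jones [5] proved that the wavefront persists for fixed $\beta$ and sufficiently large $\mathrm{Le}$. Weak fuel diffusion has also been treated by formal asymptotics [9, 11], and [11] obtains a uniformly valid wavespeed expression in this way. The closest rigorous work is that of Jelbart [7], for a related reaction rate. It finds the limiting wavespeed as $\beta\to\infty$ when $\mathrm{Le}$ is fixed, when $\beta/\mathrm{Le}\to0$, and when $\beta/\mathrm{Le}\to\infty$, and leaves open the sector in which $\beta$ and $\mathrm{Le}$ are comparable. Our aim is a wavespeed formula with proved error bounds and no restriction on either parameter.

We use the model of [1],
$$u_t=u_{xx}+y\,e^{-1/u},\qquad y_t=\epsilon\,y_{xx}-\beta\,y\,e^{-1/u},\tag{1.2}$$
in which $u$ is the temperature, $y$ is the fuel concentration, and $\epsilon=1/\mathrm{Le}\ge0$. Call a wavefront *steep* if its temperature decays exponentially ahead of it. A slowest wavefront always exists and is steep. Our results for (1.2) hold for every steep wavefront, and so in particular for the minimum speed.

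The article is arranged as follows. In Section 2 we derive an exact formula for $c_0^2/c^2$. From it we obtain our main result: for all $\beta>0$ and $0<\mathrm{Le}<\infty$,
$$\frac{\beta e^\beta}{2\,\mathrm{Le}}<\frac1{c^2}-\frac1{c_0^2}<\frac{(\beta+3)e^\beta}{2\,\mathrm{Le}},\tag{1.3}$$
where
$$1+\frac1{6(\beta+1)}<\frac{e^{-\beta}}{c_0^2}<1+\frac1{\beta+3}.\tag{1.4}$$
The left side of (1.3) is the inverse square of the classical gaseous speed. Thus the solid and gaseous laws combine by adding inverse squares.

In Section 3.1 we sharpen this for large $\beta$ to
$$\frac{e^{-\beta}}{c^2}=\left[1+\frac{\beta}{2\,\mathrm{Le}}+\frac{2-\pi^2/6}{\beta}+\frac{\Theta(\beta/\mathrm{Le})}{\mathrm{Le}}\right]\left(1+O(\beta^{-2})\right),\tag{1.5}$$
uniformly for $0<\mathrm{Le}\le\infty$. Here $\Theta$ is a bounded function determined by one scalar differential equation. It follows that the coefficient fitted as $0.267$ in (1.1) depends on $\beta$ and tends to $1/4$. Section 3.2 treats the sector left open in [7]. We claim no priority for formal expansions, in view of [4, 9, 11]; our contribution is the inequalities and the uniform error bounds. The more technical estimates are proved in the appendices.

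## 2. Wavespeed analysis

Set $\theta=\beta u$, $\Lambda=e^{-\beta}/c^2$ and $\delta=\epsilon\beta$. With a prime denoting differentiation in $s=c(x-ct)$, a traveling wave satisfies
$$\theta''+\theta'+ry=0,\qquad \epsilon y''+y'-ry=0,\qquad r=\beta\Lambda f(\theta),\tag{2.1}$$
where $f(\theta)=e^{\beta-\beta/\theta}$. A wavefront is a positive solution going from $(\theta,y)=(1,0)$ at $s=-\infty$ to $(0,1)$ at $s=\infty$, with derivatives vanishing at both ends. Define
$$T=1-\theta,\quad p=-\theta',\quad w=y+\epsilon y',\quad q=ry,$$
and the logarithmic rates
$$\phi=\frac p\theta,\qquad n=\frac{y'}y,\qquad m=\frac{w'}w.$$
Equations (2.1) and the integral of their sum give
$$w=p+T,\quad w'=q,\quad p'=q-p,\quad \phi'=\frac q\theta-\phi(1-\phi),\quad m=\frac r{1+\epsilon n}.\tag{2.2}$$

The following facts are proved in Appendix A.1. Along a wavefront, $w$ increases from $0$ to $1$, and $0<p<\phi<w$. The rate $n$ is positive and strictly decreasing, and $m\le n$. As $s\to-\infty$, the quantities $n$, $m$ and $p/T$ have a common limit $n_->0$. As $s\to\infty$, $\phi$ tends to $0$ or $1$, and the latter is the steep case. For the rest of this section all wavefronts are steep.

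### 2.1. Reduction to a scalar equation

We take $a=1/u-\beta\in(0,\infty)$ as the independent variable, and write a dot for $d/da$. Then $u=1/(a+\beta)$, $T=au$ and $f=e^{-a}$, so that
$$a'=(a+\beta)\phi,\qquad q'=(n-a')q,\qquad m'=(n-m-a')m.\tag{2.3}$$
Introduce
$$\rho=\frac m\beta=\frac{\Lambda e^{-a}}{1+\epsilon n},\qquad h=\frac a\phi,\qquad b=\rho h=\frac{mT}p.\tag{2.4}$$
In these variables,
$$w=u\phi(\beta+h),\qquad q=p(m+b)=p\rho(\beta+h),\qquad \dot w=\beta u^2\rho(\beta+h).\tag{2.5}$$
The equation for $\phi$ becomes
$$\dot\phi=u\left[\rho\left(\beta+\frac a\phi\right)-(1-\phi)\right]=\rho-u(1-\phi)(1-b),\tag{2.6}$$
with $\phi(0)=0$ and $\phi(\infty)=1$. Equivalently,
$$\frac{\dot h}h=\frac{1-b}a\,\frac{\beta+h}{\beta+a}.\tag{2.7}$$

The Lewis number enters (2.6) only through $\rho$. Every wavefront can therefore be viewed as a solid wavefront with a modified reaction rate. Appendix A.2 shows that, for all $\epsilon\ge0$ and $a>0$,
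$$b<1,\qquad \dot\rho<0,\qquad 0\le\rho+\dot\rho\le\frac\rho a,\qquad \rho(0)\ge\frac12.\tag{2.8}$$

### 2.2. Wavefront for $\mathrm{Le}=\infty$

Fix a steep wavefront with $\epsilon=0$, and mark its quantities with the subscript $0$. Thus $\rho_0=\Lambda_0e^{-a}$. Let $\phi$ be any positive $C^1$ function on $(0,\infty)$ with limits $0$ and $1$ at the two ends, and define $\rho$ by (2.6). Put
$$G(a)=\exp\left[-\int_a^\infty\frac{u\,b_0}{\phi}\,da\right].\tag{2.9}$$
The integral converges because $b_0$ decays exponentially. Hence $G$ is increasing and $0<G<1$. Subtracting the equations for $\phi$ and $\phi_0$ gives
$$\frac d{da}\big[uG(\phi-\phi_0)\big]=u^2G\left(\beta+\frac a\phi\right)(\rho-\rho_0).\tag{2.10}$$
The bracket vanishes at both ends, so $e^a\rho$ must take the value $\Lambda_0$ somewhere. This is a form of the minimax principle of Hadeler and Rothe [6]. Taking $\phi$ from a second steep solid wavefront shows that $\Lambda_0$ is unique.

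Write $B(a)=a/(e^a-1)$. The choice $\phi=1-e^{-a}$ gives
$$e^a\rho=1+\frac{1-B}{\beta+a+B}<1+\frac1{\beta+3}.$$
The inequality holds because $a+4B>3$, which follows from the Taylor series bound
$$(e^a-1)(a+4B-3)\ge a-\frac{a^2}2+\frac{a^4}{24}\ge\frac a3.$$
Appendix B.1 supplies another choice of $\phi$, for which $e^a\rho>1+1/(6\beta+6)$. Therefore
$$\frac1{6(\beta+1)}<\gamma<\frac1{\beta+3},\qquad\text{where }\gamma=\Lambda_0-1.\tag{2.11}$$
This proves (1.4). In Appendix B.2 we deduce from (2.11) that the solid profile satisfies
$$(1+a)\,b_0<1+2\gamma(\beta+h_0)\qquad\text{for all }a>0.\tag{2.12}$$

### 2.3. Exact formula for the wavespeed

Now take $\phi$ in (2.10) from a steep wavefront with $\epsilon>0$. Regard $G$, $\phi_0$ and $b_0$ as functions of $s$ through the variable $a(s)$ of this wavefront, so that $G'=b_0G$. By (2.4) and (2.5), the identity reads
$$\big[\theta G(\phi-\phi_0)\big]'=\left[1-\frac{\Lambda_0}\Lambda(1+\epsilon n)\right]Gw'.\tag{2.13}$$
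Integrating over the wavefront yields
$$\frac{c_0^2}{c^2}=\frac\Lambda{\Lambda_0}=1+\epsilon\langle n\rangle,\qquad\text{where }\langle g\rangle=\frac{\int g\,G\,dw}{\int G\,dw}.\tag{2.14}$$

Equation (2.14) is exact for every $\epsilon$. At $\epsilon=0$, the weight $G$ is proportional to $e^sp/w$, which is the weight in the Melnikov integral of [1].

Since $n$ decreases, the right side of (2.13) changes sign exactly once, from negative to positive. It follows that
$$\phi<\phi_0,\qquad h>h_0,\qquad \rho(0)<\Lambda_0.\tag{2.15}$$

### 2.4. Wavespeed bounds for $0<\mathrm{Le}<\infty$

We first bound $\langle n\rangle$ from above. The ratio $y'/w=n/(1+\epsilon n)$ decreases, and $T'=p<w$. Hence
$$y\ge\frac{y'}w\int_{-\infty}^sw\,ds\ge\frac{y'}w\,T,$$
which says that $Tn\le w$. Next, (2.3) gives $(\theta q)'=(\theta n-\beta\phi-p)q$, and the integral of this expression is zero. Because $n$ decreases while $G$ increases, Chebyshev's integral inequality gives
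$$\langle n\rangle\le\int n\,dw=\int(\beta\phi+p+Tn)\,dw<(\beta+2)\int_0^1w\,dw=\frac{\beta+2}2.\tag{2.16}$$

For the lower bound, let $R(a)=\int_a^\infty\rho\,da$. By (2.6) and (2.8),
$$R\ge\rho,\qquad R\ge1-\phi,\qquad \rho<\frac\phi a.$$
Therefore
$$\frac R{\rho(1-\phi)}\ge\max\left\{\frac1{1-\phi},\frac a\phi\right\}\ge1+a,\tag{2.17}$$
where the last step averages the two entries with weights $1-\phi$ and $\phi$.

We use two total derivatives. The first is $[w(R-\rho)]'=(R-n/\beta)q$, which follows from (2.3). Multiplying by $G$ and integrating by parts, with vanishing boundary terms, gives
$$\int\left(\frac n\beta-R\right)G\,dw=\int w(R-\rho)\,dG\ge0.\tag{2.18}$$
The second is
$$(GpR)'=G\left[qR-(1-b_0)pR-q\,\frac{\phi^2}w\right].$$
By (2.5), $p/q=1/[\rho(\beta+h)]$ and $\phi^2/w=\phi-a(1-\phi)/(\beta+h)$. Since $GpR$ vanishes at both ends,
$$\langle R\rangle=\left\langle\phi+\frac{(1-b_0)R/\rho-a(1-\phi)}{\beta+h}\right\rangle.\tag{2.19}$$

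Now write $2\Lambda_0\langle R\rangle=(1+2\gamma)\langle R\rangle+\langle R\rangle$. Use $R\ge1-\phi$ in the first term, and use (2.19), (2.17) and $b_0<1$ in the second. This gives
$$2\Lambda_0\langle R\rangle-1\ge\left\langle\frac{1-\phi}{\beta+h}\Big[2\gamma(\beta+h)+1-(1+a)b_0\Big]\right\rangle.$$
The square bracket is positive by (2.12) and (2.15). With (2.18), we conclude that $\Lambda_0\langle n\rangle>\beta/2$. In the other direction, (2.11) and (2.16) give $\Lambda_0\langle n\rangle<(\beta+3)/2$.

Substituting into (2.14), we have proved that every steep wavefront with $\beta>0$ and $0<\mathrm{Le}<\infty$ satisfies
$$\boxed{\ \frac\beta{2\,\mathrm{Le}}<\frac{e^{-\beta}}{c^2}-\frac{e^{-\beta}}{c_0^2}<\frac{\beta+3}{2\,\mathrm{Le}}\ }\tag{2.20}$$
This is (1.3). Combining it with (2.11) gives the fully explicit bounds
$$\left[1+\frac1{\beta+3}+\frac{\beta+3}{2\,\mathrm{Le}}\right]^{-1/2}<c\,e^{\beta/2}<\left[1+\frac1{6(\beta+1)}+\frac\beta{2\,\mathrm{Le}}\right]^{-1/2}.\tag{2.21}$$

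The ratio of the two sides of (2.20) tends to $1$ as $\beta\to\infty$, so the factor $1/2$ cannot be improved on either side. For small $\beta$, a better upper bound is $\Lambda_0^2\beta/\mathrm{Le}$, which follows from $n<\beta\rho(0)<\beta\Lambda_0$.

As an illustration, take $\beta=9$ and $\mathrm{Le}=100$, a case whose stability is examined in [1]. Then (2.21) gives $0.935<c\,e^{\beta/2}<0.971$, whereas (1.1) gives about $1.026$.

## 3. Large exothermicity analysis

### 3.1. Second-order formula for the wavespeed

Here $\beta\ge1$, and the constants in the $O$ terms are independent of $\beta$, $\epsilon$ and the steep wavefront. From (2.2) and (2.3),
$$(Gq)'=Gq\,(n-a'+b_0),$$
$$[Gp(1-\phi)]'=G\big[q(1-2\phi)+p(1-\phi)(b_0+\phi-1)\big].$$
Both expressions integrate to zero. Since $a'=(a+\beta)\phi$ and $\beta p\,ds=\theta^2da$, we obtain
$$\int\left(n-\frac\beta2\right)G\,dw=\int(a\phi-b_0)\,G\,dw+\frac12\int_0^\infty\theta^2(1-\phi)(b_0+\phi-1)\,G\,da.\tag{3.1}$$

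For large $\beta$, the profile $\phi$ is close to the positive solution $\Phi_\delta$ of
$$\delta\,\Phi\dot\Phi+\Phi+\frac\delta2\Phi^2=\left(1+\frac\delta2\right)(1-e^{-a}),\qquad\Phi(0)=0.\tag{3.2}$$
Define
$$I[\phi]=\int_0^\infty(1-\phi)\left(\phi+\frac B2-\dot B\right)da-1.$$
In Appendix C we estimate the terms of (3.1) and prove that
$$\langle n\rangle=\frac\beta2+I[\Phi_\delta]+O(\beta^{-1}),\qquad \Lambda_0=1+\frac{2-\pi^2/6}\beta+O(\beta^{-2}).\tag{3.3}$$
Substitution into (2.14) gives
$$\Lambda-\Lambda_0=\epsilon\left[\frac\beta2+\Theta(\delta)+O(\beta^{-1})\right],\qquad \Theta(\delta)=I[\Phi_\delta]+1-\frac{\pi^2}{12}.\tag{3.4}$$
Letting $\beta\to\infty$ at fixed $\delta$ in (2.20) shows that $0\le\Theta\le3/2$. The total error in $\Lambda$ is $O((1+\delta)\beta^{-2})$, and this proves (1.5).

Appendix C also shows that, as $\delta\to0$ and $\delta\to\infty$, the $L^1$ distance from $\Phi_\delta$ to
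$$\Phi_0=1-e^{-a}\qquad\text{and}\qquad\Phi_\infty=\sqrt{1-(1+a)e^{-a}},$$
respectively, tends to zero. Since $\int_0^\infty B\,da=\pi^2/6$, an integration by parts gives
$$\Theta=1+\int_0^\infty\Phi(1-\Phi)\,da-\int_0^\infty B\left(\dot\Phi+\frac\Phi2\right)da.$$
The last integral equals $\pi^2/6-1/2$ for $\Phi_0$. For $\Phi_\infty$, its integrand equals $\dot\Phi_\infty$. Hence
$$\Theta(0)=2-\frac{\pi^2}6,\qquad\Theta(\infty)=2-\int_0^\infty(1-\Phi_\infty)\,da.\tag{3.5}$$
The integral in (3.5) is the constant $1.344\ldots$ of [4]. Thus (1.5) contains the two-term Bush–Fendell expansion as its fixed Lewis number case.

Finally, fix $\beta$ and let $\epsilon\to0$. Then $\langle n\rangle$ converges (Appendix C), and we call its limit $2\beta k(\beta)$. By (2.14) and (3.3),
$$c=c_0\left[1-k(\beta)\frac\beta{\mathrm{Le}}+o(\mathrm{Le}^{-1})\right],\qquad k(\beta)=\frac14+\frac{12-\pi^2}{24\,\beta}+O(\beta^{-2}).\tag{3.6}$$
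The coefficient $k$ is therefore not constant, although its limit $1/4$ is close to the fitted value in (1.1).

### 3.2. Zeldovich–Frank-Kamenetskii kinetics

The model in [7] is
$$\theta_t=\theta_{xx}+\tfrac12\beta^2yf(\theta),\qquad y_t=\epsilon y_{xx}-\tfrac12\beta^2yf(\theta),\qquad f(\theta)=\theta e^{-\beta(1-\theta)},$$
with $0\le\epsilon\le M$ for a fixed $M$. Its wavefronts satisfy (2.1) and (2.2) with $\Lambda=\beta/(2c^2)$, and Appendix A.1 applies. Now $r'/r=-\beta p-\phi$, and so
$$\left(\epsilon q+w+\frac\delta2w^2\right)'=rp+rT(1+\delta y)-\epsilon\phi\,q.\tag{3.7}$$
Along any wavefront, $\int\phi\,dw<1/2$, and $\int rp\,ds=\beta\Lambda\int_0^1f\,d\theta$ lies between $\Lambda(1-1/\beta)$ and $\Lambda$. Integrating (3.7) therefore gives
$$\Lambda\le\frac{\beta+1}{\beta-1}\left(1+\frac\delta2\right).\tag{3.8}$$

Conversely, let $\beta\ge260$ and $\Lambda=(1-130/\beta)(1+\delta/2)$. We show that the orbit leaving the burnt state is a wavefront when $\beta$ is large. By Appendix A.1, $n_-(1+\epsilon n_-)=\beta\Lambda$ and $m\ge n_-f$. Hence $n_-\ge\beta/2$ and $m\ge\beta f/2$.

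Put $X=\beta T$, and follow the orbit while $w<1$ and $T\le1/16$. On this stretch,
$$\frac{dw}{dX}=\frac{mw}{\beta p}\ge\frac{e^{-X}}4,\qquad\text{so that}\qquad w\ge\frac{\min(X,1)}8.$$
Also $T\le\min(X,1)/16$. Hence $p=w-T\ge\min(X,1)/16$ and $w\le2p$. Since $\epsilon y'\le w$, it follows that $\delta y\le\int(w/p)\,dX\le2X$. Thus
$$\int rT(1+\delta y)\,ds\le\frac{16\Lambda}\beta\int_0^\infty e^{-X}(1+X)(1+2X)\,dX=\frac{128\Lambda}\beta.$$
Integrating (3.7) up to any point of the stretch gives
$$\left(1+\frac\delta2\right)w^2\le\Lambda\left(1+\frac{128}\beta\right)<\left(1+\frac\delta2\right)\left(1-\frac2\beta\right).$$
The orbit therefore arrives at $T=1/16$ with $\phi<w<1-1/\beta$.

At all lower temperatures, $r/\theta\le\beta(1+M\beta/2)e^{-\beta/16}$. For large $\beta$, the trapping criterion (A.1) holds with $\phi_1=1-1/\beta$, and the orbit is a wavefront.

By (3.8), every wavefront also has $\beta\Lambda f'(0)<1/4$ once $\beta$ is large. Appendix A.1 now shows that, for all $\beta\ge\beta_0(M)$ and $0\le\epsilon\le M$, a slowest wavefront exists and its temperature decays at the faster of the two available rates. Its speed satisfies
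$$1-\frac{130}\beta\ \le\ \frac{c^{-2}}{\epsilon+2/\beta}\ \le\ \frac{\beta+1}{\beta-1}.\tag{3.9}$$
This wavefront is a strong heteroclinic connection in the terminology of [7]. Equation (3.9) recovers the limiting speeds found there, adds a rate of convergence, and covers the open sector $\mathcal R_2$, in which $\epsilon\beta$ is of order one.

## 4. Concluding remarks

We have compared the wavefront at an arbitrary Lewis number directly with the solid wavefront, at equal temperatures. This replaces the first-order Melnikov correction by the exact formula (2.14). Monotonicity of the fuel growth rate $n$ then leads to the bounds (2.20) and (2.21), valid over the whole parameter plane, and to the uniform expansion (1.5).

To leading order in $\beta$, fuel diffusion reduces the wavespeed by the factor $(1+\beta/(2\mathrm{Le}))^{-1/2}$. The nearly linear dependence on $\beta/\mathrm{Le}$ observed in [1] corresponds to the first term in the expansion of this factor.

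Our bounds are tightest when $\beta$ is large, and we have not optimized the constant $3$ in (2.20) or $130$ in (3.9). We have not addressed stability, or uniqueness of the steep wavefront at finite Lewis number. Neither is used in the proofs.

## Appendix A. Wavefront properties

### A.1. Existence and monotonicity

We use a standard shooting argument; see [10] for the existence theory without an ignition temperature. Let $f$ be smooth on $[0,1]$, with $f(0)=0$, $f(1)=1$ and $f'>0$ on $(0,1]$. Consider
$$T'=w-T,\qquad w'=ry,\qquad\epsilon y'=w-y,$$
where $y=w$ if $\epsilon=0$. The origin is hyperbolic. It has one positive eigenvalue $n_-$, given by $n_-(1+\epsilon n_-)=\beta\Lambda$. Any wavefront lies on the branch of the unstable manifold with $y>0$. On this branch $n$, $m$ and $p/T$ tend to $n_-$ as $s\to-\infty$.

Follow the branch while $w<1$. The relations $p'+p=ry$, $\epsilon y''+y'=ry$ and $\theta=1-w+p$ show that $p$, $y'$ and $\theta$ remain positive. Since $1-w=\theta(1-\phi)$, we also have $0<p<\phi<w$.

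Next, $\epsilon n'=r-n-\epsilon n^2$, so that
$$\epsilon n''+(1+2\epsilon n)n'=r'<0.$$
An integrating factor applied from $-\infty$ gives $n'<0$; for $\epsilon=0$ this is immediate. Hence $w/y=1+\epsilon n$ is nonincreasing, which gives $m\le n$. Moreover $m\ge r/(1+\epsilon n_-)=n_-f$.

There are two possibilities. The flux $w$ may reach $1$ at a finite $s$. It then does so transversally, so this case is open in $\Lambda$, and it gives no wavefront. Otherwise the orbit is bounded and monotone, and converges to an equilibrium with $y>0$. That equilibrium is the unburnt state, and the orbit is a wavefront.

The set of $\Lambda$ giving wavefronts is therefore closed in $(0,\infty)$. It is bounded above, because
$$n_-\int_0^1f\,d\theta\le\int mp\,ds\le\int w'\,ds=1.$$

Suppose that at some point $s_1$ of the orbit, and for some $\phi_1<1$,
$$\phi(s_1)<\phi_1,\qquad\sup_{0<\theta\le\theta(s_1)}\frac{r(\theta)}\theta<\phi_1(1-\phi_1).\tag{A.1}$$
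By (2.2) and $y<1$, $\phi$ can never reach $\phi_1$ afterwards, so the orbit is a wavefront. With $\phi_1=1/2$, this applies to all small $\Lambda$. Hence there is a largest admissible $\Lambda$, which gives a slowest wavefront.

Along a wavefront, $q/\theta\to\mu=\beta\Lambda f'(0)$. By (2.2), a level at which $\phi(1-\phi)\ne\mu$ can eventually be crossed in only one direction. So $\phi$ converges, and its limit is a root of $\phi(1-\phi)=\mu$. If $\mu<1/4$ and the limit is the smaller root, then (A.1) holds with $\phi_1=1/2$ for large $s_1$, and continues to hold for nearby $\Lambda$. When $\mu<1/4$, the slowest wavefront must therefore select the larger root. For (1.2), $\mu=0$ and this root is $1$.

### A.2. Proof of (2.8)

Consider a steep wavefront of (1.2). By (2.4), $e^a\rho$ is nondecreasing, so $\rho+\dot\rho\ge0$.

We begin with a lower bound for $b$. Note that $\dot B/B=(1-B)/a-1$. Wherever $b\le B$, equation (2.7) and $h>a$ give $\dot b/b>\dot B/B$. Since $b/B\to1$ as $a\to0$, it follows that
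$$b>B>1-\frac a2.\tag{A.2}$$

Next, integrate $q'=(n-a')q$ from $s$ to $\infty$. Since $n$ decreases, and $a'q=\beta\phi q/\theta\ge\beta\phi\phi'$, we get $n(1-w)+q\ge\beta(1-\phi^2)/2$. Dividing by $1-w=\theta(1-\phi)$ gives
$$n+\frac\phi{1-\phi}(m+b)\ge\frac{(a+\beta)(1+\phi)}2.\tag{A.3}$$
Letting $s\to-\infty$ shows that $\rho(0)=n_-/\beta\ge1/2$.

Because $a'=\beta p/\theta^2$, we have
$$\left(\ln\frac{a'}w\right)'=b+2\phi-1.$$
This is positive for small $a$, by (A.2) and $\phi/a\to\rho(0)$. Suppose that it has a first zero. Up to that point $a'/w$ increases and $y'/w$ decreases. So $y$ is a concave function of $a$ vanishing at $a=0$, and
$$n\le\frac{a'}a=\frac{(a+\beta)\phi}a.\tag{A.4}$$
At the zero, (A.2) gives $\phi=(1-b)/2<a/4$. Hence $n<(a+\beta)/4$, $m=\beta b\phi/a<\beta b/4$ and $b<1-\phi$. The left side of (A.3) is then less than
$$\frac{a+\beta}4+\frac{\beta\phi}4+\frac a4,$$
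which is smaller than the right side. This contradiction shows that there is no zero.

Thus (A.4) holds everywhere, and (2.3) gives $\rho+\dot\rho=\rho(n-m)/a'\le\rho/a$. Also $a'$ increases, so $q'/q=n-a'$ strictly decreases. Consequently
$$q=\int_{-\infty}^s(n-a')\,dw>(n-a')\,w,$$
and (2.3) gives $m'<0$, that is, $\dot\rho<0$.

Finally, $\tau=p/T$ satisfies $\tau'=(1+\tau)(m-\tau)$. Therefore
$$(\tau-m)'+(1+\tau)(\tau-m)=-m'>0.$$
Integration from $-\infty$ gives $\tau>m$, which is $b<1$.

## Appendix B. Infinite Lewis number estimates

### B.1. The lower bound in (2.11)

Let $z=e^{-a/2}$ and $\kappa=1/(6\beta+6)$, and put
$$P=1+\kappa(1-z)(1-3z),\qquad D=1+z+\kappa z^2(3z-1).$$
Both are positive on $[0,1]$. We choose $\phi=1-z^2P=(1-z)D$, for which
$$\dot\phi=(1+\kappa)z^2-6\kappa z^3(1-z).$$
By (2.6), the required inequality $\rho>(1+\kappa)z^2$ is equivalent to
$$P\left[1-\frac{(1+\kappa)az^2}{(1-z)D}\right]>6\kappa(a+\beta)z(1-z).$$
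We use $az<1-z^2$ on both sides, together with $6\kappa\beta=1-6\kappa$ and
$$D-(1+\kappa)z(1+z)=(1-z)\left[D-\kappa z(1+2z+3z^2)\right].$$
It then suffices to show that
$$P-\kappa Pz\,\frac{1+2z+3z^2}D-(1-6\kappa)z-6\kappa(1-z^2)>0.\tag{B.1}$$

First,
$$(1+2z)D-(1+2z+3z^2)=z(1-z)+\kappa z^2(3z-1)(1+2z)\ge0.$$
This is clear for $z\ge1/3$, and for $z<1/3$ the right side is at least $z(1-z)-5z^2/18>0$. So the fraction in (B.1) is at most $1+2z$. Using also $1-z\ge6\kappa(1-z)$, the left side of (B.1) is at least
$$\kappa\left[1-5z+7z^2-\kappa\,z(1-3z)\,(1-z)(1+2z)\right]\ge\kappa\left[\frac3{28}-\frac16\cdot\frac1{12}\cdot\frac98\right]>0.$$

### B.2. Proof of (2.12)

We drop the subscript $0$. Let $\sigma=2\gamma(\beta+h)$ and $W=(1+a)b-1-\sigma$. Since $b(0)=1$, we have $W(0)<0$. It is enough to prove that $\dot W<0$ at any zero of $W$.

At such a zero,
$$(1+\gamma)h=e^ab>(1+a)b>1+2\gamma h,$$
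so $h>1$. By (2.11), $\sigma>2\gamma(\beta+1)>1/3$. Now use $\dot b/b=\dot h/h-1$, equation (2.7), and $b=(1+\sigma)/(1+a)$. These give
$$a(1+a)\dot W=\frac{\sigma(a-\sigma)}K-a^2(1+\sigma),\qquad K=\frac{2\gamma(\beta+a)}{1+2\gamma\beta}.$$

If $a\le3/4$, the inequality $2\gamma>1/3-2\gamma\beta$ gives
$$2\gamma(\beta+a)\ge\frac a3+2\gamma\beta(1-a)\ge\frac a3(1+2\gamma\beta).$$
Thus $K\ge a/3$. Since $\sigma^2(a-\sigma)\le4a^3/27$,
$$\frac{\sigma(a-\sigma)}K\le\frac{4a^2}{9\sigma}<\frac43a^2<a^2(1+\sigma).$$
If $a\ge3/4$, then $K\ge1/4$ because $K$ increases with $a$, and so $\sigma(a-\sigma)/K\le a^2$. In both cases $\dot W<0$.

## Appendix C. Uniform error estimates

Throughout, $C$ denotes an absolute constant.

**Bounds on the profile.** By (2.8), (2.11) and (2.15), $e^{-a}/2\le\rho\le4/3$, and $e^a\rho/a$ is nonincreasing. Also $\dot\phi<\rho$ and $h<1/\rho$. Hence, for all $\beta>0$ and $\epsilon\ge0$,
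$$\rho+(1-\phi)\le Ce^{-3a/4},\qquad\phi\le Ca,\qquad h\le C(1+a).\tag{C.1}$$
The last bound uses $h<2e^a$ for bounded $a$, and the first bound for large $a$.

**Evaluation of (3.1).** Let $\beta\ge1$. For the solid wavefront, $1-\phi_0\le\rho_0$, so (2.6) and (2.11) give $\dot\phi_0=e^{-a}(1+O(\beta^{-1}))$. Integrating from each end shows that $\phi_0$, $1-\phi_0$ and $b_0$ equal $1-e^{-a}$, $e^{-a}$ and $B$, respectively, up to factors $1+O(\beta^{-1})$. Integrating (2.6) then gives
$$\gamma=\int_0^\infty u(1-\phi_0)(1-b_0)\,da=\frac1\beta\int_0^\infty e^{-a}(1-B)\,da+O(\beta^{-2}).$$
The last integral is $2-\pi^2/6$. This proves the second part of (3.3).

For general $\epsilon$, equations (2.5), (2.6), (2.9) and (C.1) imply
$$|\dot w-\dot\phi|\le\frac C\beta e^{-a/2},\qquad 0<1-G\le\frac C\beta(1+|\ln a|),\qquad0<1-\theta^2\le\frac{2a}\beta.$$
So $\int G\,dw=1+O(\beta^{-1})$, and (3.1) becomes
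$$\langle n\rangle-\frac\beta2=\int_0^\infty\left[(a\phi-B)\dot\phi+\frac12(1-\phi)(B+\phi-1)\right]da+O(\beta^{-1}).$$
Integration by parts identifies this integral with $I[\phi]$. Since $B$ and $\dot B$ are bounded, the first part of (3.3) will follow once we show that $\|\phi-\Phi_\delta\|_{L^1}\le C/\beta$.

**Stability of (3.2).** Let $\delta>0$. In terms of $V=\Phi^2/2$, equation (3.2) expresses $\dot V$ as a continuous function which decreases in $V$. For $a>0$, this function is positive at $V=0$ and negative at $V=1/2$. So there is a unique solution $\Phi_\delta$, and $0<\Phi_\delta<1$.

Let $\mathcal E[\phi]$ be the left side of (3.2) minus the right side, evaluated at $\phi$. Put $\Delta=|\phi^2-\Phi_\delta^2|/2$. Since $\Delta\le|\phi-\Phi_\delta|$,
$$\delta\dot\Delta+(1+\delta)\Delta\le|\mathcal E[\phi]|\quad\text{almost everywhere},\qquad\Delta(0)=0.$$
Multiply by the nonincreasing weight $\min(1+1/a,N)$ and integrate. The first term contributes a nonnegative amount, after integration by parts. Let $N\to\infty$, and note that $|\phi-\Phi_\delta|\le2\Delta/\phi\le C(1+1/a)\Delta$ by (C.1). We obtain
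$$\|\phi-\Phi_\delta\|_{L^1}\le\frac C{1+\delta}\int_0^\infty\left(1+\frac1a\right)|\mathcal E[\phi]|\,da.\tag{C.2}$$

**The residual.** From (2.3) and (2.4),
$$\Lambda e^{-a}=\rho+\delta\rho^2+(\delta+\epsilon a)\,\phi\,(\rho+\dot\rho).$$
The function $H=\mathcal E[\phi]+\delta\phi(\rho-\dot\phi)$ vanishes at $a=0$ and at $a=\infty$. By the last identity,
$$\dot H=\left(\Lambda-1-\frac\delta2\right)e^{-a}-(\rho-\dot\phi)(1+\delta\rho+\delta\phi)-\epsilon a\phi(\rho+\dot\rho).$$
Each term is bounded by $C(1+\delta)\beta^{-1}e^{-a/2}$. For the first this follows from (2.11) and (2.20), for the second from (2.6) and (C.1), and for the third from (2.8) and (C.1).

Integrating from $0$ when $a\le1$, and from $\infty$ when $a>1$, gives $|H|\le C(1+\delta)\beta^{-1}ae^{-a/2}$. The term $\delta\phi(\rho-\dot\phi)$ obeys the same bound, and hence so does $\mathcal E[\phi]$. Now (C.2) gives $\|\phi-\Phi_\delta\|_{L^1}\le C/\beta$, which completes the proof of (3.3).

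**Limiting cases.** Estimate (C.2) also applies with $\Phi_0$ or $\Phi_\infty$ in place of $\phi$. Their residuals are $\delta e^{-a}\Phi_0/2$ and $\Phi_\infty-\Phi_0$. Therefore
$$\|\Phi_\delta-\Phi_0\|_{L^1}\le C\delta,\qquad\|\Phi_\delta-\Phi_\infty\|_{L^1}\le C/\delta.$$

Finally, fix $\beta>0$ and let $\epsilon\to0$. Since $0<n<4\beta/3$, equations (2.4) and (2.14) show that $\rho/\rho_0\to1$ and $n\to\beta\rho_0$ uniformly. Integrating (2.13), with $G$ increasing, gives $\theta|\phi-\phi_0|\le\sup|1-\rho_0/\rho|\to0$. By (C.1) and dominated convergence, $\langle n\rangle$ tends to its value on the solid wavefront, as required for (3.6).
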